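\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Least Words, Parker's Lemma, and Cycle Pointing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short bijective proof of the unbiased pointing theorem of Bodirsky,
Fusy, Kang, and Vigerske: up to isomorphism, a structure with $n$ atoms can be
cycle-pointed in exactly $n$ ways. Write down the lexicographically least
representative of each of these ways. Then every atom occurs exactly once as a
last letter. The proof is a single comparison of two words; it uses no P\'olya
theory, no orbit-stabilizer formula, and no double counting. In the language
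of permutation groups, it is a bijective proof of Parker's lemma.
\end{abstract}

\maketitle

\section{Introduction}
Marking an atom of a labeled structure of size $n$ can be done in $n$ ways.
For unlabeled structures this fails, because symmetric atoms give the same
result. Bodirsky, Fusy, Kang, and Vigerske~\cite{BFKV} repair the defect by
marking a cycle of an automorphism instead. Their central result, the
\emph{unbiased pointing theorem} (Theorem~5 in the arXiv version
of~\cite{BFKV}), says that there are again exactly $n$ possibilities. It allows
one to count and sample unrooted structures through their cycle-pointed
versions, and it has also been used in the study of limits of random unlabeled
trees and $k$-trees~\cite{St,JiSt}.

The proof in~\cite{BFKV} has three steps. By a lemma of P\'olya, an unlabeled
structure of size $n$ has $n!$ symmetries. A second lemma matches the symmetries
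of a cycle-pointed structure with auxiliary objects, the rooted c-symmetries.
Finally, these objects are counted in two ways.

As observed in~\cite{BFKV}, the theorem is equivalent to \emph{Parker's
lemma}~\cite[Section~2.8]{Ca}: a permutation group $G$ of degree $n$ has $n$
orbits on the cycles of its elements. The shortest earlier proof known to us is
the standard double count in this setting, which goes as follows. Let $c$ be a
cycle of length $\ell$ with pointwise stabilizer $K$. One shows that the
elements having $c$ as a cycle form a coset of $K$, and that the stabilizer of
$c$ under conjugation has order $\ell|K|$. By the orbit-stabilizer formula, the
orbit of $c$ has $|G|/(\ell|K|)$ members. It therefore accounts for $|G|$ of the
$n|G|$ pairs consisting of a group element and a point, and one divides by
$|G|$. Like the proof in~\cite{BFKV}, this argument obtains $n$ as a quotient
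and does not associate an orbit with a given atom.

In this paper we match the orbits with the atoms directly. We write cycles as
words, and we partition these words in two ways: into orbits, and according to
the last letter. \emph{The two partitions have the same lexicographic minima},
and hence the same number of parts. The proof involves no stabilizer, no coset,
and no computation of a cardinality.

Representing an orbit by its least member is a classical device, familiar from
Sims's algorithms for permutation groups~\cite{Si} and from Read's orderly
generation~\cite{Re}. The replacement of an automorphism $g$ by $hg$, which we
use below, also underlies the coset step of the double count. The contribution
of this paper is the coincidence of the two sets of minima and the resulting
bijection, which we have not found in the literature.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} recalls the definitions. Section~\ref{sec:main}
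contains the theorem and its complete proof. In Section~\ref{sec:appl}, which
is not needed for the proof, we show that the bijection can be computed in
polynomial time.

\section{Preliminaries}\label{sec:prelim}

\subsection{Species}
A \emph{species} $\cA$ assigns to every finite set $U$ of \emph{atoms} a finite
set $\cA[U]$ of structures, and transports structures along bijections,
compatibly with composition and identities~\cite{BeLaLe}. A bijection that
transports $A$ to $A'$ is an \emph{isomorphism} from $A$ to $A'$. We write
$\cA[n]$ for the set of structures on $[1..n]:=\{1,\dots,n\}$. Its isomorphism
classes are the \emph{unlabeled} structures of size $n$. If there are
$\wt a_n$ of them, the \emph{ordinary generating series} of $\cA$ is
$\wt{\cA}(x):=\sum_{n\geq 0}\wt a_nx^n$.

\subsection{Cycle-pointed species}
Following~\cite{BFKV}, a \emph{cycle-pointed structure} is a pair $(A,c)$, where
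$A$ is an $\cA$-structure and $c$ is a cycle of some automorphism of $A$. Fixed
points count as cycles of length~$1$. These pairs form a species $\cA^\circ$.
An isomorphism from $(A,c)$ to $(A',c')$ is an isomorphism from $A$ to $A'$ that
carries $c$ to $c'$, respecting the cyclic order.

\section{Unbiased Pointing}\label{sec:main}

\subsection{Cycle words}
Fix $A\in\cA[n]$ and let $G$ be its automorphism group; products in $G$ are
read from right to left. For $g\in G$ and an atom $u$, write the cycle of $g$
through $u$ so that $u$ comes \emph{last}:
\[
w(g,u):=g(u)\;g^2(u)\,\cdots\,g^{\ell}(u),
\qquad\text{where $\ell\geq 1$ is minimal with } g^{\ell}(u)=u.
\]
We call these words the \emph{cycle words} of $A$, and order them
lexicographically.

The group $G$ acts on cycle words letter by letter, since
$h\,w(g,u)=w(hgh^{-1},h(u))$. The rotations of $w(g,u)$ are its images under
the powers of $g$, so they all lie in one orbit. Thus the orbits of cycle words
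are the same thing as the isomorphism classes of structures $(A,c)$.

\subsection{The bijection}

\begin{theorem}[unbiased pointing]\label{thm:main}
Let $\cA$ be any species, let $n\geq 0$, and let $A\in\cA[n]$. Sending each
orbit of cycle words to the last letter of its least word defines a bijection
onto $[1..n]$. In particular, the structures $(A,c)$ in $\cA^\circ[n]$ form
exactly $n$ isomorphism classes, and
\begin{equation}\label{eq:ogs}
\wt{\cA^{\circ}}(x)=x\frac{\mathrm{d}}{\mathrm{d}x}\wt{\cA}(x).
\end{equation}
\end{theorem}

\begin{proof}
Let $w=w(g,u)=w_1\cdots w_\ell$ and let $h\in G$. We claim that
\begin{equation}\label{eq:key}
hw<w\quad\Longleftrightarrow\quad w(hg,u)<w.
\end{equation}
If $h$ fixes every letter of $w$, then both $hw$ and $w(hg,u)$ equal $w$.
Otherwise, let $w_j$ be the first letter that $h$ moves. Iterating $hg$ from
$u$ gives $w_1,\dots,w_{j-1}$, none of which is $u$, and then $h(w_j)$. So both
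words begin with $w_1\cdots w_{j-1}\,h(w_j)$, and both sides of~\eqref{eq:key}
say that $h(w_j)<w_j$.

As $h$ runs through $G$, so does $hg$. Hence $hw$ runs through the orbit of $w$,
while $w(hg,u)$ runs through all cycle words ending in $u$. By~\eqref{eq:key},
\emph{a cycle word is least in its orbit if and only if it is least among the
cycle words with the same last letter.} Every atom $u$ ends some cycle word,
for instance $w(\mathrm{id},u)=u$. Therefore it ends the least word of exactly
one orbit, which proves the bijection.

Finally, every unlabeled cycle-pointed structure of size $n$ lies over exactly
one unlabeled structure, and each of the latter has $n$ of them over it. So
their number is $n\,\wt a_n$, which is~\eqref{eq:ogs}.
\end{proof}

\begin{example}
Let $A$ be the pentagon with vertices $1,\dots,5$ in cyclic order. It can be
pointed at a vertex, at two adjacent or two nonadjacent vertices exchanged by a
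reflection, or at a rotation by one or by two steps. The least words of these
five orbits are
\[
\mathbf{1},\qquad 1\mathbf{2},\qquad 1\mathbf{3},\qquad
1234\mathbf{5},\qquad 1352\mathbf{4}.
\]
Conversely, the cycle words that end in $4$ and begin with the least possible
letter are $14$ and $13524$. The second one is smaller, so the vertex $4$
corresponds to the rotation by two steps.
\end{example}

\begin{remark}
The proof uses only that $G$ is a group of permutations of $[1..n]$, so it
proves Parker's lemma verbatim.
\end{remark}

\begin{remark}
Some choice, such as the order on the atoms, is unavoidable. A nontrivial
automorphism of $A$ moves an atom but fixes every orbit of cycle words. Hence,
unless $G$ is trivial, no bijection between atoms and orbits commutes with
isomorphisms.
\end{remark}

\section{Application to Enumeration and Random Generation}\label{sec:appl}
Let $p_\ell$ be the number of orbits of cycle words of length $\ell$. The
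sequence $(p_1,\dots,p_n)$ is known as the \emph{Parker vector} of
$G$~\cite{Ca,Ge}. Let $m(u)$ be the least cycle word ending in $u$. By the proof
of Theorem~\ref{thm:main}, the words $m(1),\dots,m(n)$ represent each orbit
exactly once. Consequently, $p_\ell$ is the number of atoms $u$ such that $m(u)$
has length $\ell$. Moreover, if $u$ is a uniformly random atom, then $m(u)$
gives a uniformly random unlabeled cycle-pointed structure over $A$.

To compute $m(u)$, we use the following standard facts~\cite{Si,FHL,Se}. Given
generators of a permutation group on $[1..n]$, one can find in deterministic
polynomial time (i)~generators of the pointwise stabilizer of a given set, and
(ii)~the orbit of a given point $v$, together with a group element carrying $v$
to each member of that orbit.

\begin{proposition}[computing the bijection]
Given generators of $G$, the words $m(1),\dots,m(n)$, and hence the Parker
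vector, can be computed in deterministic polynomial time.
\end{proposition}

\begin{proof}
Fix $u$, and start with $w_0:=u$ and $g:=\mathrm{id}$. For $j=1,2,\dots$, let
$K$ be the pointwise stabilizer of $\{w_1,\dots,w_{j-1}\}$ in $G$, choose
$h\in K$ to minimize $h(g(w_{j-1}))$, replace $g$ by $hg$, and put
$w_j:=g(w_{j-1})$. Stop as soon as $w_j=u$.

At the start of step $j$ we have $g(w_{i-1})=w_i$ for $1\leq i<j$, and the
elements of $G$ with this property are exactly those of $Kg$. So the algorithm
chooses the least letter that can follow $w_1\cdots w_{j-1}$ in a cycle word
ending in $u$. Such a word ends at its first occurrence of $u$, so the output is
$m(u)$. There are at most $n$ steps, and each takes polynomial time by (i)
and~(ii).
\end{proof}

\end{document}
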